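\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{H\"older level sets and currents on the Sierpi\'nski triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buczolich, Maga and V\'ertesy found a positive lower bound for the Hausdorff dimension of almost every level set in the range of a H\"older-$\alpha$ function on the Sierpi\'nski triangle. We give a short proof of their theorem. We send a current through the triangle, defined by two $3\times3$ matrices, and apply H\"older's inequality to its flux across a level set. The resulting bound is the number $s\in(0,1/2)$ with $H(s)+s=\alpha$, where $H$ is the binary entropy. It exceeds both the original bound and its later improvement.

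We also give a short self-contained proof of their upper estimate for generic functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Balka, Buczolich and Elekes \cite{BBE} showed that the level sets of a generic continuous function on a fractal are governed by its topological Hausdorff dimension. On the Sierpi\'nski triangle $\Delta$, which can be cut apart at finitely many points, these level sets have dimension zero. A H\"older function cannot crowd its levels around such points so freely. To measure the difference, Buczolich, Maga and V\'ertesy \cite{BMV1} introduced $D_*(\alpha,F)$, the essential supremum of the dimensions of the level sets of a generic $1$-H\"older-$\alpha$ function on $F$.

The main theorem of their paper on fractal conductivity \cite[Theorem 3.2]{BMV2} says that for $0<\alpha\le1$, every $1$-H\"older-$\alpha$ function $f:\Delta\to\R$ satisfies
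\begin{equation}\label{eq:old}
\dim_H f^{-1}(r)\ \ge\ \frac{\frac{\alpha}{2}}{1+\frac{1+\log\frac3\alpha}{\log2}+\frac2\alpha}
\qquad\text{for almost every } r\in f(\Delta).
\end{equation}
They complemented it with the estimate $D_*(\alpha,\Delta)\le1-2^{-\alpha}$ for $0<\alpha<1$ \cite[Theorem 4.5]{BMV2}. In \cite{BMV3} they improved both bounds and obtained estimates which are asymptotically equal as $\alpha\to0+$.

The lower estimates of \cite{BMV2} and \cite{BMV3} are, as far as we know, the only earlier proofs of \eqref{eq:old}, and they share one plan. Each small triangle is given a weight, its conductivity. The weights are related to the level sets by examining how a level set can pass through the subtriangles of a triangle. The triangles of large weight are counted with binomial coefficients and discarded by the Borel--Cantelli lemma. Finally a measure is constructed on each remaining level set, and the mass distribution principle is applied.

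In Section \ref{sec:lower} we replace this plan by a conservation law. We fix a current, which depends neither on the function nor on the level. By Kirchhoff's law its flux across a level set is exactly additive under subdivision, whatever the shape of the level set. One geometric series and H\"older's inequality then give Theorem \ref{thm:lower}. There are no cases to examine, no triangles to count or discard, and no measure to construct. A particular choice of the parameter gives \eqref{eq:old} with two terms deleted from the denominator. The best choice also improves on \cite{BMV3}.

Using a flow of finite energy to show that cuts are large is a classical idea in electrical networks, see Nash-Williams \cite{NW} and the book \cite{LP}. Its link with Hausdorff dimension appears in the work of Lyons \cite{L}. Energies of functions on $\Delta$ with exponents other than $2$ were studied by Herman, Peirone and Strichartz \cite{HPS}. From \cite{BMV2} we keep the reduction to levels lying between the values of $f$ at the vertices of a triangle. Our integration over the levels is related to a first moment estimate used for the lower box dimension in \cite[Section 3]{BMV3}.

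Section \ref{sec:upper} is independent of Section \ref{sec:lower} and treats the upper estimate. As in \cite{BMV2}, we use singular monotone functions to place level sets on lines, but a single minimum formula takes the place of the gluing of piecewise affine functions. We do not claim to improve the upper bound of \cite{BMV3}. No result of \cite{BMV1,BMV2,BMV3} is used in the proofs of our two theorems. The results of \cite{BMV2} on separated fractals and phase transition are not considered here.

\section{Preliminaries}

We write $|A|$ for the diameter of $A$, $\lambda$ for Lebesgue measure on $\R$, and $\cH^s$ for $s$-dimensional Hausdorff measure. The binary entropy is
\[
H(s)=-s\log_2s-(1-s)\log_2(1-s).
\]

The set $\Delta$ is built from a closed equilateral triangle of side $1$. Let $\tau_n$ be the family of the $3^n$ closed triangles of side $2^{-n}$ in the $n$th step of the construction, and let $\tau=\bigcup_{n\ge0}\tau_n$. Each $T\in\tau_n$ contains three members of $\tau_{n+1}$, its \emph{children}. Two members of $\tau$ are either nested or have disjoint interiors. For $S\in\tau$ put $\tau(S)=\{T\in\tau:T\subseteq S\}$.

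Let $V(T)$ be the vertex set of $T$, and let $V_n=\bigcup_{T\in\tau_n}V(T)$. The sets $V_n$ increase and their union is dense in $\Delta$. The sides of the triangles of $\tau_n$ lie in $\Delta$ and form a connected graph on $V_n$.

A function $f$ is \emph{$c$-H\"older-$\alpha$} if $|f(x)-f(y)|\le c|x-y|^\alpha$ for all $x,y$. The $1$-H\"older-$\alpha$ functions on $\Delta$, with the supremum metric, form a complete space $C_1^\alpha(\Delta)$. Following \cite{BMV1}, set
\[
D_*^f=\sup\bigl\{d:\lambda\{r:\dim_Hf^{-1}(r)\ge d\}>0\bigr\},
\qquad
D_*(\alpha,\Delta)=\sup_{\cG}\,\inf_{f\in\cG}D_*^f,
\]
where $\cG$ runs over the dense $G_\delta$ subsets of $C_1^\alpha(\Delta)$.

\section{Lower estimate for arbitrary functions by a current}\label{sec:lower}

Fix $S\in\tau$ and $q>1$. For each $T\in\tau(S)$ we define three numbers $j_T(v)$, $v\in V(T)$, thought of as the currents entering $T$ at its vertices. Up to order and a nonzero factor, each triple will be $(2,-1,-1)$ or $(2,-2,0)$. In particular its sum will be zero.

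Give $S$ the triple $(2,-1,-1)$. Suppose that $T$ has been given its triple. Number its vertices $v_1,v_2,v_3$ so that the triple is $c$ times the diagonal of one of the matrices
\begin{equation}\label{eq:matrices}
\begin{pmatrix}2&-1&-1\\1&-1&0\\1&0&-1\end{pmatrix},
\qquad
\begin{pmatrix}2&-1&-1\\1&-2&1\\1&-1&0\end{pmatrix}.
\end{equation}
The child of $T$ containing $v_k$ has the vertices $(v_k+v_l)/2$, $l=1,2,3$. Give it $c$ times the $k$th row of that matrix. Every row is again of one of the two permitted types, so the recursion continues. Define the \emph{energy} of $T$ by
\[
E(T)=\sum_{v\in V(T)}|j_T(v)|^q .
\]

\begin{lemma}\label{lem:current}
Let $T\in\tau(S)$, and let $T'$ run over the children of $T$. For every set $P\subseteq\Delta$,
\begin{equation}\label{eq:kirchhoff}
\sum_{T'}\ \sum_{v\in V(T')\cap P}j_{T'}(v)=\sum_{v\in V(T)\cap P}j_T(v).
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
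\sum_{T'}E(T')\le(1+2^{2-q})E(T).
\end{equation}
\end{lemma}

\begin{proof}
The diagonal entries reproduce the currents of $T$. Off the diagonal both matrices are antisymmetric, so the two currents at each midpoint cancel. This gives \eqref{eq:kirchhoff}.

For \eqref{eq:energy} we may take $c=1$. With the first matrix, $E(T)\ge2^q$ and the off-diagonal entries add $4$ to the energy. With the second, $E(T)=2\cdot2^q$ and they add $6$. In both cases they add at most $2^{2-q}E(T)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $0<\alpha\le1$, $f\in C_1^\alpha(\Delta)$ and $q>1$. For almost every $r\in f(\Delta)$,
\begin{equation}\label{eq:new}
\dim_Hf^{-1}(r)\ \ge\ \frac{\alpha-\log_2(1+2^{2-q})}{q-1}.
\end{equation}
In particular, for almost every $r\in f(\Delta)$,
\begin{equation}\label{eq:explicit}
\dim_Hf^{-1}(r)\ \ge\ \frac{\alpha/2}{\log_2(6/\alpha)},
\end{equation}
and \eqref{eq:old} holds.
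\end{theorem}

\begin{proof}
For $T\in\tau$ let $I(T)=[\min_{V(T)}f,\ \max_{V(T)}f)$. Then $\lambda(I(T))\le|T|^\alpha$. If $r\in I(T)$, then $T$ meets $f^{-1}(r)$, because its sides lie in $\Delta$.

These countably many intervals cover the interior of the interval $f(\Delta)$. Indeed, for an interior point $r$ and large $n$, both $f\le r$ and $f>r$ occur on the connected graph $V_n$, and so they occur at the two ends of some edge. It is therefore enough to fix $S\in\tau$ and a number $s>0$ smaller than the right side of \eqref{eq:new}, and to prove that $\cH^s(f^{-1}(r))>0$ for almost every $r\in I(S)$.

Take the current on $\tau(S)$ defined above, and consider its \emph{flux} across the level $r$ in $T$,
\[
J_r(T)=\sum_{v\in V(T),\ f(v)>r}j_T(v).
\]
The three currents of $T$ add up to zero. Hence $J_r(T)=0$ for $r\notin I(T)$, while for $r\in I(T)$ the flux is, up to sign, one of the three currents. Consequently
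\[
\int_\R|J_r(T)|^q\,dr\le|T|^\alpha E(T),
\qquad\text{and}\qquad
|J_r(S)|\ge1\ \text{ for } r\in I(S).
\]
Put
\[
W(r)=\sum_{T\in\tau(S)}|J_r(T)|^q\,|T|^{-s(q-1)} .
\]
By \eqref{eq:energy} and the choice of $s$,
\[
\int_\R W(r)\,dr\le E(S)\,|S|^{\alpha-s(q-1)}\sum_{n=0}^\infty\Bigl((1+2^{2-q})\,2^{s(q-1)-\alpha}\Bigr)^n<\infty .
\]
Thus $W(r)<\infty$ for almost every $r\in I(S)$. Fix such an $r$.

Let $U_1,\dots,U_m$ be open discs of diameter at most $|S|$ which cover the compact set $f^{-1}(r)$. For each $i$ take the triangles $T\in\tau(S)$ which meet $U_i$ and satisfy $|U_i|/2<|T|\le|U_i|$. There are at most $30$ of them, as they have the same size, do not overlap, and lie in a disc of radius $2|T|$. Let $\cC$ consist of the maximal ones among all the triangles taken.

For large $n$, every triangle of $\tau_n\cap\tau(S)$ which meets $f^{-1}(r)$ lies in exactly one member of $\cC$, and all the others have zero flux. By \eqref{eq:kirchhoff} the flux is additive under subdivision, so $J_r(S)=\sum_{T\in\cC}J_r(T)$. H\"older's inequality now gives
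\[
1\le\sum_{T\in\cC}|J_r(T)|
\le W(r)^{1/q}\Bigl(\sum_{T\in\cC}|T|^s\Bigr)^{1-1/q}
\le W(r)^{1/q}\Bigl(30\sum_{i=1}^m|U_i|^s\Bigr)^{1-1/q}.
\]
So $\sum_i|U_i|^s$ is bounded away from zero, independently of the cover. Hence $\cH^s(f^{-1}(r))>0$, and \eqref{eq:new} is proved.

Finally take $q=1+\log_2(6/\alpha)$. Then $2^{2-q}=\alpha/3$ and $\log_2(1+\alpha/3)\le\alpha/(3\log2)<\alpha/2$, which gives \eqref{eq:explicit}. The denominator in \eqref{eq:old} equals $\log_2(6/\alpha)+1/\log2+2/\alpha$, so \eqref{eq:old} follows.
\end{proof}

\begin{remark}\label{rem:entropy}
The function $H(s)+s$ increases from $0$ to $3/2$ on $[0,1/2]$. Let $s_\alpha$ be the point where it equals $\alpha$. If $2^{2-q}=s/(1-s)$, then
\[
s(q-1)+\log_2(1+2^{2-q})=H(s)+s .
\]
Taking $s=s_\alpha$, we obtain from \eqref{eq:new} that
\[
\dim_Hf^{-1}(r)\ge s_\alpha\qquad\text{for almost every } r\in f(\Delta).
\]
The nonconstant functions form a dense open subset of $C_1^\alpha(\Delta)$, so $D_*(\alpha,\Delta)\ge s_\alpha$ as well.

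The Hausdorff dimension bound of \cite[Section 3]{BMV3} is $s=d/(1+d)$, where $d\in(0,1/2)$ solves $H(d)+d\log_26=(1+d)\alpha$. For this $s$,
\begin{align*}
(1+d)\bigl(\alpha-H(s)-s\bigr)\log2
&=d\log3-(1+d)\log(1+d)-(1-d)\log(1-d)\\
&\ge d\log3-2d^2>0 .
\end{align*}
Thus $s_\alpha>s$ for every $\alpha\in(0,1]$. At $\alpha=1$ the bounds of \cite{BMV2}, of \cite{BMV3} and of this remark are about $0.083$, $0.159$ and $0.227$.
\end{remark}

\section{Upper estimate for generic functions by a minimum formula}\label{sec:upper}

Throughout this section $0<\alpha<1$, and $d\in(0,1/2)$ satisfies $H(d)>\alpha$. We denote the barycentric coordinates of $x\in\Delta$ by $x_1,x_2,x_3\in[0,1]$. The distance $\|x-y\|=\max_i|x_i-y_i|$ is equivalent to the Euclidean one, and $\|x-y\|\le2|x-y|$.

\begin{lemma}\label{lem:stairs}
There are a constant $C$ and functions $\varphi_n:[0,1]\to\R$, $n\ge1$, such that
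\begin{equation}\label{eq:stairs}
|\varphi_n(t)-t|\le2^{-n},\qquad
|\varphi_n(t)-\varphi_n(t')|\le|t-t'|+C2^{-n(1-\alpha)}|t-t'|^\alpha,
\end{equation}
and, for all but countably many $y$, the sets $\{x\in\Delta:\varphi_n(x_i)=y\}$, $i=1,2,3$, have Hausdorff dimension at most $d$.
\end{lemma}

\begin{proof}
Since $l^{-1}\log_2\binom{l}{\lfloor dl\rfloor}\to H(d)$, we can fix $l$ and $k=\lfloor dl\rfloor$ with $\binom lk\ge2^{\alpha l}$. Let $K\subseteq[0,1]$ be the set of numbers whose binary expansion consists of consecutive blocks of length $l$, each with exactly $k$ zeros. This set is compact, and it contains no dyadic rational since $0<k<l$. Choosing the blocks independently and uniformly defines a probability measure $\nu$ on $K$.

A dyadic interval of length $2^{-lm}$ has $\nu$-measure at most $2^{-\alpha lm}$. Therefore $\psi(t)=\nu([0,t])-t$ is H\"older-$\alpha$ on $[0,1]$. It vanishes at both ends, so it extends to a $1$-periodic $C$-H\"older-$\alpha$ function for some $C$, with $|\psi|\le1$. Then $\varphi_n(t)=t+2^{-n}\psi(2^nt)$ satisfies \eqref{eq:stairs}.

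The function $\varphi_n$ is nondecreasing and is locally constant outside $2^{-n}(K+\Z)$. Hence, for all but countably many $y$, the set $\varphi_n^{-1}(y)$ is empty or is a single point $t\in2^{-n}(K+\Z)$. The number $z_m$ of zeros among the first $m$ binary digits of such a $t$ is at most $dm+O(1)$. The line $x_i=t$ meets $2^{z_m}$ triangles of $\tau_m$, because it passes through one child of a triangle when the next digit is $1$, and through two when it is $0$. So this line meets $\Delta$ in a set of dimension at most $d$.
\end{proof}

\begin{lemma}\label{lem:dense}
The functions $f$ with $\dim_Hf^{-1}(r)\le d$ for all but countably many $r$ are dense in $C_1^\alpha(\Delta)$.
\end{lemma}

\begin{proof}
Any $f\in C_1^\alpha(\Delta)$ has the $1$-H\"older-$\alpha$ extension $\inf_{y\in\Delta}(f(y)+|x-y|^\alpha)$ to the plane. We may mollify this extension and multiply it by a constant slightly below $1$. It is thus enough to approximate a function $g$ on $\Delta$ which is $c$-H\"older-$\alpha$ for some $c<1$ and satisfies $|g(x)-g(y)|\le L\|x-y\|$ for some $L>0$. Define
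\[
g_n(x)=\min_{v\in V_n}\Bigl(g(v)+L\max_i|\varphi_n(x_i)-v_i|\Bigr),
\]
where the $v_i$ are the barycentric coordinates of $v$. With $x_i$ in place of $\varphi_n(x_i)$, the minimum would lie between $g(x)$ and $g(x)+2L2^{-n}$. Hence $|g_n-g|\le3L2^{-n}$.

Let $\rho=|x-y|$. By \eqref{eq:stairs} and by the last estimate, $|g_n(x)-g_n(y)|$ is bounded by each of
\[
2L\rho+2LC2^{-n(1-\alpha)}\rho^\alpha
\qquad\text{and}\qquad
c\rho^\alpha+6L2^{-n}.
\]
Choose $\eta$ with $2L\eta^{1-\alpha}=1/2$. For large $n$, the first expression is at most $\rho^\alpha$ for all $\rho\le\eta$, and the second is at most $\rho^\alpha$ for all $\rho\ge\eta$. So $g_n\in C_1^\alpha(\Delta)$ for large $n$.

If $g_n(x)=r$, then $\varphi_n(x_i)=v_i\pm(r-g(v))/L$ for one of finitely many choices of $v$, $i$ and the sign. By Lemma \ref{lem:stairs}, $\dim_Hg_n^{-1}(r)\le d$ for all but countably many $r$.
\end{proof}

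\begin{theorem}\label{thm:upper}
Let $0<\alpha<1$, and let $d_\alpha\in(0,1/2)$ solve $H(d_\alpha)=\alpha$. Then
\[
D_*(\alpha,\Delta)\le d_\alpha<1-2^{-\alpha}.
\]
\end{theorem}

\begin{proof}
Let $d_\alpha<d<1/2$ and $s>d$. Denote by $\Lambda^s(A)$ the infimum of $\sum_i|U_i|^s$ over all countable covers of $A$ by open sets. It vanishes exactly when $\cH^s(A)=0$.

An open set which contains $f^{-1}(r)$ also contains $g^{-1}(r')$ whenever $(g,r')$ is close enough to $(f,r)$, by the compactness of $\Delta$. So $\Lambda^s(f^{-1}(r))$ is upper semicontinuous in $(f,r)$. It is at most $\Lambda^s(\Delta)$ and vanishes for $|r|>\max|f|$. By Fatou's lemma,
\[
f\longmapsto\int_\R\Lambda^s(f^{-1}(r))\,dr
\]
is upper semicontinuous on $C_1^\alpha(\Delta)$. Its zero set is therefore $G_\delta$, and it is dense by Lemma \ref{lem:dense}. On this set $D_*^f\le s$. By Baire's theorem every dense $G_\delta$ set meets it, so $D_*(\alpha,\Delta)\le s$. Now let $d$ and $s$ decrease to $d_\alpha$.

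For the second inequality, note that $H(t)>-\log_2(1-t)$ when $0<t<1/2$. Thus $H(1-2^{-\alpha})>\alpha=H(d_\alpha)$.
\end{proof}

\section{Conclusions}

The lower estimate \eqref{eq:old} follows from two properties of one explicit current: it is conserved, and its energy grows by a factor of at most $1+2^{2-q}$ in each step. Together, Remark \ref{rem:entropy} and Theorem \ref{thm:upper} show that for $0<\alpha<1$ the number $D=D_*(\alpha,\Delta)$ satisfies
\[
H(D)\le\alpha\le H(D)+D .
\]
In particular $D_*(\alpha,\Delta)\sim\alpha/\log_2(1/\alpha)$ as $\alpha\to0+$, so these arguments also recover the asymptotic sharpness first obtained in \cite{BMV3}. They do not determine the exact value of $D_*(\alpha,\Delta)$.

\end{document}
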